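\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\iS}{\widehat{\mathfrak S}}
\newcommand{\iG}{\widehat{\mathfrak G}^{(\beta)}}
\newcommand{\GO}{\mathfrak G^{\mathsf O}}
\newcommand{\ZO}{Z^{\mathsf O}}
\newcommand{\bd}{\partial^{(\beta)}}
\newcommand{\linv}{\ell_{\mathsf{inv}}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\BPD}{\mathsf{InvBPD}}
\newcommand{\kBPD}{\mathsf{InvBPD}_K}
\newcommand{\blank}{\mathsf{blank}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\upturn}{\mathsf{upturn}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\kpi}{\overline{\pi}}
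\newcommand{\mo}{m_{\mathrm{id}}}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Tri}{\mathsf{Tri}}

\begin{document}
\title{Bumpless pipe dreams for involutions and the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg, Morales, and Yu recently expressed each involution Schubert polynomial as a weighted sum over triangular bumpless pipe dreams. We give a short proof of their formula. In place of transition equations, droop moves, and the classification of atoms, it uses two identities between small matrices, a Yang--Baxter equation and a reflection equation, both verified by hand. The same argument proves the formula for involution Grothendieck polynomials conjectured by those authors. A variant recovers their formula for vexillary orthogonal Grothendieck polynomials without Gr\"obner bases.
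\end{abstract}

\section{Introduction}

\emph{Involution Schubert polynomials} represent, up to powers of two, the cohomology classes of the orbit closures of the orthogonal group on the flag variety \cite{HMP1,WY}. Marberg, Morales, and Yu \cite{MMY} showed that they are generating functions for certain tilings of a triangle. Here we prove this by checking that the generating functions obey the divided difference equations that define the polynomials. We begin with the background and the statements.

\subsection{Bumpless pipe dreams}

Lam, Lee, and Shimozono \cite{LLS} found a formula for double Schubert polynomials as sums over tilings of a square, called \emph{bumpless pipe dreams}. Weigandt \cite{Wei}, building on work of Lascoux, extended it to Grothendieck polynomials by means of transition equations. Buciumas and Scrimshaw \cite{BS} then reproved the extension by viewing the tilings as states of a lattice model that satisfies the Yang--Baxter equation.

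\subsection{Involution pipe dreams}

Let $I_n$ be the set of involutions in $S_n$. To each $z\in I_n$, the paper \cite{MMY} attaches two sets $\BPD(z)\subseteq\kBPD(z)$ of tilings of the lower half of an $n\times n$ grid. Each tiling $D$ has a set $\blank(D)$ of empty cells and a set $\upturn(D)$ of cells where a pipe turns from east to north. Full definitions are in Sections~\ref{prelim-sect} and \ref{bpd-sect}. Put $x\oplus y=x+y+\beta xy$ and
\[
x_{(i,j)}=\begin{cases}x_i&\text{if }i=j\\ x_i+x_j&\text{if }i\ne j,\end{cases}
\qquad
x_{i\oplus j}=\begin{cases}x_i&\text{if }i=j\\ x_i\oplus x_j&\text{if }i\ne j.\end{cases}
\]
Our goal is the main theorem of \cite{MMY}, which concerns the involution Schubert polynomial $\iS_z$.

\begin{mainthm}[{\cite[Thm.~3.3]{MMY}}]\label{thmA}
For every $z\in I_n$,
\[\iS_z=\sum_{D\in\BPD(z)}\ \prod_{(i,j)\in\blank(D)}x_{(i,j)}.\]
\end{mainthm}

We obtain this as the case $\beta=0$ of a formula for the \emph{involution Grothendieck polynomial} $\iG_z$. That formula was left open as \cite[Conj.~3.8]{MMY}.

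\begin{mainthm}\label{thmB}
For every $z\in I_n$,
\[\iG_z=\sum_{D\in\kBPD(z)}\beta^{|\blank(D)|-\linv(z)}\prod_{(i,j)\in\blank(D)}x_{i\oplus j}\prod_{(i,j)\in\upturn(D)}(1+\beta x_{i\oplus j}).\]
\end{mainthm}

A change in the weights on the diagonal gives the second formula proved in \cite{MMY}, which concerns the \emph{orthogonal Grothendieck polynomial} $\GO_z$.

\begin{mainthm}[{\cite[Thms.~3.5 and 6.1]{MMY}}]\label{thmC}
For every vexillary $z\in I_n$ we have $\BPD(z)=\kBPD(z)$ and
\[\GO_z=\sum_{D\in\BPD(z)}\ \prod_{(i,j)\in\blank(D)}(x_i\oplus x_j)\prod_{(i,j)\in\upturn(D)}(1+\beta x_i)(1+\beta x_j).\]
\end{mainthm}

The proof of Theorem~\ref{thmA} in \cite{MMY} constructs a bijection that realizes the transition equations of \cite{HMP3}. It depends on the classification of atoms, on the covering relations in the Bruhat order on involutions, and on a family of droop moves. Theorem~\ref{thmC} is proved there separately, using Gr\"obner bases and subword complexes.

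Our proof writes the sum over all tilings as a product of matrices, one for each cell. An extra matrix, inserted below columns $i$ and $i+1$, can be slid up these columns, reflected at the diagonal, and slid out along rows $i$ and $i+1$. This interchanges $x_i$ and $x_{i+1}$ and yields the divided difference equation. It then remains to treat the reverse permutation, which has a single tiling.

\begin{remark}
The sliding argument is standard for solvable lattice models, and the closest precedent for our proof is its use for square pipe dreams in \cite{BS}. Lemma~\ref{ybe-lem} is in substance the Yang--Baxter equation of that paper, with the colors of the pipes recorded in a Hecke algebra in the manner of Fomin and Kirillov \cite{FK}. Hecke modules indexed by involutions were applied to classical pipe dreams by Marberg and Pawlowski \cite{MP21}. Reflection equations go back to Cherednik and Sklyanin \cite{Skl}, and were applied to uncolored triangular models in \cite{BFK,Kup}.

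A Yang--Baxter argument is also announced, without details, for the sum over all $z$ in \cite[Prop.~7.1]{MMY}. The symplectic analogue of Theorem~\ref{thmB} is due to Hamaker and Weigandt \cite{HW}, who use transition equations. The ingredient that appears to be new here is the reflection equation in Lemma~\ref{re-lem}, which holds in the involution module.
\end{remark}

\subsection{Outline}

Section~\ref{prelim-sect} recalls standard definitions, and Section~\ref{bpd-sect} converts pipe dreams to matrix products. Theorems~\ref{thmA} and \ref{thmB} are proved in Section~\ref{proof-sect}, using no result of \cite{MMY}. Section~\ref{vex-sect} is needed only for Theorem~\ref{thmC}.

\section{Preliminaries}\label{prelim-sect}

This section fixes notation for involutions and their polynomials. Throughout, $[n]=\{1,\dots,n\}$, $s_i=(i,i+1)$, and $w_0=n\cdots21$. Scalars lie in the field $\mathbb Q(\beta,x_1,\dots,x_n)$.

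\subsection{Involutions and Hecke algebras}

Write $\ell$ for the length function on $S_n$. The \emph{Demazure product} $\circ$ is the associative product on $S_n$ in which $w\circ s_i$ is the longer of $w$ and $ws_i$. For $z\in I_n$, let $\cyc(z)$ count the $2$-cycles of $z$ and set $\linv(z)=\frac12(\ell(z)+\cyc(z))$. It is standard \cite{HMP1,RS} that
\begin{equation}\label{szs-eq}
s_i\circ z\circ s_i=\begin{cases}z&\text{if }z(i)>z(i+1)\\ zs_i&\text{if $z$ fixes $i$ and $i+1$}\\ s_izs_i&\text{otherwise.}\end{cases}
\end{equation}
In the last two cases, $i$ is an \emph{ascent} of $z$ and $\linv$ increases by one. The result $y$ then has $y(i)>y(i+1)$, and $z$ is determined by $y$ and $i$. In particular, $w\circ w^{-1}=z$ implies $\ell(w)\ge\linv(z)$. Let $\mathcal W(z)$ be the set of such $w$ with $\ell(w)=\linv(z)$.

Let $\mathcal H$ be the algebra generated by $u_1,\dots,u_{n-1}$ subject to
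\[u_i^2=\beta u_i,\qquad u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1},\qquad u_iu_j=u_ju_i\quad\text{for }|i-j|\ge2.\]
Let $\mathcal M$ be the vector space with basis $\{m_z:z\in I_n\}$. Define $u_im_z=m_{s_i\circ z\circ s_i}$ if $i$ is an ascent of $z$, and $u_im_z=\beta m_z$ otherwise. By induction on $k$,
\begin{equation}\label{act-eq}
u_{r_1}\cdots u_{r_k}m_z=\beta^{k+\linv(z)-\linv(y)}m_y,\qquad\text{where }y=w\circ z\circ w^{-1}\text{ and }w=s_{r_1}\circ\cdots\circ s_{r_k}.
\end{equation}
The relations of $\mathcal H$ therefore hold, and $\mathcal M$ is an $\mathcal H$-module. We will need two identities in this module:
\begin{equation}\label{rel-eq}
u_1u_2\mo=u_2u_1\mo\qquad\text{and}\qquad u_1u_2u_1u_3\mo=u_3u_2u_1u_3\mo.
\end{equation}
By \eqref{szs-eq}, both sides equal $m_{(1,3)}$ in the first identity and $m_{(1,4)(2,3)}$ in the second. Both remain true if a constant is added to all indices.

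\subsection{Schubert and Grothendieck polynomials}

Let $s_i$ act on scalars by interchanging $x_i$ and $x_{i+1}$, and define
\[\bd_if=-\beta f+(1+\beta x_i)\frac{f-s_if}{x_i-x_{i+1}}.\]
A permutation is \emph{dominant} if it avoids $132$ and \emph{vexillary} if it avoids $2143$. For $z\in I_n$ let
\[\hat D(z)=\{(i,j)\in[n]\times[n]: j\le i,\ j<z(i),\ i<z(j)\}.\]
This set has $\linv(z)$ elements, of which $\cyc(z)$ lie on the main diagonal. We use the same definitions as \cite{MMY}. For the existence of these polynomials, see \cite{MP20,MW,WY}.

\begin{definition}\label{poly-def}
The polynomials $\iG_z$ for $z\in I_n$, and $\GO_z$ for vexillary $z\in I_n$, are determined as follows.
\begin{enumerate}
\item[(a)] For dominant $z$ one has $\iG_z=\prod_{(i,j)\in\hat D(z)}x_{i\oplus j}$ and $\GO_z=\prod_{(i,j)\in\hat D(z)}(x_i\oplus x_j)$.
\item[(b)] If $y=s_i\circ z\circ s_i\ne z$ then $\bd_i\iG_y=\iG_z$. If moreover $y=s_izs_i$ and both $y$ and $z$ are vexillary, then $\bd_i\GO_y=\GO_z$.
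\end{enumerate}
The polynomial $\iS_z$ is the value of $\iG_z$ at $\beta=0$.
\end{definition}

\section{Bumpless pipe dreams}\label{bpd-sect}

In this section we define the tilings and write their generating function as a matrix product.

\subsection{Triangular pipe dreams}

Let $\LT_n=\{(p,q):1\le q\le p\le n\}$, drawn in matrix coordinates. Pipes enter a cell through its west and south edges and leave through its north and east edges. We record an ordered pair of edges by two binary digits, with $1$ marking a pipe. The six off-diagonal tiles are then:
\[
\begin{array}{c|cccccc}
&\text{blank}&\text{upturn}&\text{horizontal}&\text{vertical}&\text{right turn}&\text{crossing}\\\hline
\text{west, south}&00&10&10&01&01&11\\
\text{north, east}&00&10&01&10&01&11
\end{array}
\]
A diagonal cell has only west and south edges, and pipes that enter it end there. Its tile is a blank, upturn, right turn, or crossing according as these edges read $00$, $10$, $01$, or $11$.

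A \emph{pipe dream} is a tiling $D$ of $\LT_n$ in which neighboring tiles agree on their shared edge, no pipe enters from the west boundary, and a pipe enters every column from the south boundary. Write $\blank(D)$, $\upturn(D)$, and $\cross(D)$ for the sets of cells holding the indicated tiles, diagonal cells included. We call $D$ \emph{reduced} if each pair of pipes meets in at most one crossing.

Give the label $q$ to the pipe that starts in column $q$. Listing the labels along the diagonal from northwest to southeast, with the vertical pipe first at a diagonal crossing, gives the one-line notation of a permutation $\pi(D)$. A second permutation $\kpi(D)$ is obtained in the same way, except that at every crossing the larger label is sent north (or, on the diagonal, is listed first). Following \cite{MMY}, set
\[\BPD(z)=\{D\text{ reduced}:\pi(D)\in\mathcal W(z)\}\qquad\text{and}\qquad\kBPD(z)=\{D:\kpi(D)\circ\kpi(D)^{-1}=z\}.\]

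Let $\Delta_k$ be the diagonal formed by the $k$ cells $(n-k+j,j)$ with $j\in[k]$. Each of the pipes $1,\dots,k$ visits $\Delta_k$ once, and no other pipe visits it. Hence
\begin{equation}\label{count-eq}
|\blank(D)\cap\Delta_k|=|\cross(D)\cap\Delta_k|\le\lfloor k/2\rfloor.
\end{equation}

\subsection{Pipe dream words}

Assign \emph{position} $p+q-1$ to the west and north edges of the cell $(p,q)$, and position $p+q$ to its south and east edges. The west boundary then occupies positions $1,\dots,n$ and the south boundary occupies positions $n+1,\dots,2n$.

A \emph{reading order} lists the cells so that each comes after its west and south neighbors. While reading, we keep one \emph{active} edge in each position. Initially these are the boundary edges. Reading an off-diagonal cell replaces its west and south edges by its north and east edges, and the edges of a diagonal cell stay active. When we read a crossing of $D$ at $(p,q)$, we write down the letter $r+1$, where $r$ counts the pipes on active edges in positions less than $p+q-1$. This produces a word $r_1\cdots r_k$ with $k=|\cross(D)|$.

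Consider the labels on the active edges, listed by position. Only a crossing changes this list. It swaps the entries in places $r+1$ and $r+2$ under the rule for $\pi$, and puts them in decreasing order under the rule for $\kpi$. Thus
\[\pi(D)=s_{r_1}\cdots s_{r_k}\qquad\text{and}\qquad\kpi(D)=s_{r_1}\circ\cdots\circ s_{r_k}.\]
As for any wiring diagram, $D$ is reduced exactly when its word is reduced, and then $\pi(D)=\kpi(D)$. Every $D\in\kBPD(z)$ satisfies $|\blank(D)|=|\cross(D)|\ge\ell(\kpi(D))\ge\linv(z)$. Examining when equality holds gives
\begin{equation}\label{sub-eq}
\BPD(z)=\{D\in\kBPD(z):|\blank(D)|=\linv(z)\}.
\end{equation}

\subsection{Pipe dream matrices}

For scalars $a,b,c,t$ we abbreviate $A=1+\beta a$, $B=1+\beta b$, $C=1+\beta c$, and $T=1+\beta t$. Define three matrices, with rows and columns indexed by $00,10,01,11$:
\[
L(a)=\begin{bmatrix}a&0&0&0\\0&A&1&0\\0&1&1&0\\0&0&0&u\end{bmatrix},\qquad
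K(a)=\begin{bmatrix}a&0&0&0\\0&A&0&0\\0&0&1&0\\0&0&0&u\end{bmatrix},\qquad
R(c)=\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&c&C&0\\0&0&0&1+cu\end{bmatrix}.
\]
The nonzero entries of $L$ and $K$ correspond to the off-diagonal and diagonal tiles, with the row recording the incoming edges.

Let $\Omega$ be the set of binary words of length $2n$ with $n$ ones. If $F$ is one of $L,K,R,R^\top$, let $F_k$ be the $\Omega\times\Omega$ matrix over $\mathcal H$ that applies $F$ in positions $k$ and $k+1$. Precisely, its $(\varepsilon,\varepsilon')$ entry is zero unless the two words agree in all other positions. In that case it is the $(\varepsilon_k\varepsilon_{k+1},\varepsilon'_k\varepsilon'_{k+1})$ entry of $F$, with $u$ replaced by $u_{r+1}$ for $r=\varepsilon_1+\dots+\varepsilon_{k-1}$. Two such matrices commute when they involve disjoint positions, since each preserves the number of ones and the indices of their generators differ by at least two.

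Attach $L_{p+q-1}(x_p\oplus x_q)$ to the cell $(p,q)$ when $p>q$, and $K_{2p-1}(x_p)$ to the cell $(p,p)$. Let $\Pi$ be the product of these matrices, from left to right in a reading order. The order chosen is irrelevant: if two cells can be read in either order, then one is strictly northwest of the other, so their positions are disjoint. Let $\ee$ be the row vector with a $1$ at the word $0^n1^n$ and zeros elsewhere, and let $\mm$ be the column vector with all entries $\mo$. Define scalars $Z_z$ by
\[Z=\ee\,\Pi\,\mm=\sum_{z\in I_n}Z_zm_z\in\mathcal M.\]
For example, if $n=2$ then $Z=\ee L_2(x_2\oplus x_1)K_1(x_1)K_3(x_2)\mm=\mo+x_1m_{(1,2)}$.

\begin{lemma}\label{Z-lem}
The coefficient $Z_z$ is the right side of the formula in Theorem~\ref{thmB}.
\end{lemma}

\begin{proof}
Expanding the product gives one term for each pipe dream $D$. This term is the product of the weights of the blanks and upturns of $D$, times $u_{r_1}\cdots u_{r_k}\mo$ for the word $r_1\cdots r_k$ of $D$. Now apply \eqref{act-eq} and \eqref{count-eq}.
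\end{proof}

\section{Exchange arguments}\label{proof-sect}

This section proves Theorems~\ref{thmA} and \ref{thmB}. We state two local identities, deduce the theorems from them, and verify the identities last. A reader who wants only Theorem~\ref{thmA} may take $\beta=0$, so that $A=B=C=T=1$.

\subsection{The exchange relation}

In both lemmas, $a,b,c$ are scalars with $b=a\oplus c$, and $R=R(c)$.

\begin{lemma}[Yang--Baxter equation]\label{ybe-lem}
We have
\[R_{k+1}L_k(a)L_{k+1}(b)=L_k(b)L_{k+1}(a)R_k\qquad\text{and}\qquad L_{k+1}(b)L_k(a)R^\top_{k+1}=R^\top_kL_{k+1}(a)L_k(b).\]
\end{lemma}

\begin{lemma}[Reflection equation]\label{re-lem}
Let $\Tri(a,b)=L_{k+1}(a\oplus b)K_k(a)K_{k+2}(b)$. Then
\[R_{k+2}\,\Tri(a,b)\,\mm=R^\top_k\,\Tri(b,a)\,\mm.\]
\end{lemma}

\begin{proposition}\label{exch-prop}
If $y=s_i\circ z\circ s_i\ne z$ then $\bd_iZ_y=Z_z$.
\end{proposition}

\begin{proof}
Let $c=(x_{i+1}-x_i)/(1+\beta x_i)$, so that $x_{i+1}=x_i\oplus c$. Cut the triangle along rows and columns $i,i+1$ into six regions, shown here for $n=6$ and $i=3$:
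\[
\begin{array}{cc|cc|cc}
\NW&&&&&\\
\NW&\NW&&&&\\\hline
\Row&\Row&\Tri&&&\\
\Row&\Row&\Tri&\Tri&&\\\hline
\SW&\SW&\Col&\Col&\SE&\\
\SW&\SW&\Col&\Col&\SE&\SE
\end{array}
\]
Use the same names for the products of the matrices in these regions. Then $\Pi=\SW\cdot\Col\cdot\Row\cdot\NW\cdot\SE\cdot\Tri$, where
\[
\Col=\prod_{p=n,\dots,i+2}L_{p+i-1}(x_p\oplus x_i)L_{p+i}(x_p\oplus x_{i+1}),\qquad
\Row=\prod_{q=1,\dots,i-1}L_{i+q}(x_{i+1}\oplus x_q)L_{i+q-1}(x_i\oplus x_q),
\]
and $\Tri=\Tri(x_i,x_{i+1})$ with $k=2i-1$. The positions involved in each factor lie in the following intervals:
\[
\begin{array}{c|c|c|c|c}
\SW&\Col&\Row&\NW&\SE\\\hline
{[i+2,\,n+i-1]}&[2i+1,\,n+i+1]&[i,\,2i]&[1,\,2i-2]&[2i+3,\,2n]
\end{array}
\]
Let a prime denote the interchange of $x_i$ and $x_{i+1}$. This does not affect $\SW$, $\NW$, or $\SE$. Repeated use of Lemma~\ref{ybe-lem} gives
\[R_{n+i}\cdot\Col=\Col'\cdot R_{2i+1}\qquad\text{and}\qquad R^\top_i\cdot\Row'=\Row\cdot R^\top_{2i-1}.\]
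On the boundary we have $\ee R_{n+i}=(1+cu_i)\ee$ and $\ee R_i^\top=\ee$. Move $R_{n+i}$ to the right through $\ee R_{n+i}\Pi\mm=(1+cu_i)Z$, and move $R_i^\top$ to the right through $\ee R_i^\top\Pi'\mm=Z'$. Apart from the two relations just displayed, each step exchanges factors with disjoint positions. Subtracting the results gives
\begin{equation}\label{train-eq}
(1+cu_i)Z-Z'=\ee\cdot\SW\cdot\Col'\cdot\Row\cdot\NW\cdot\SE\cdot\bigl(R_{2i+1}\Tri-R^\top_{2i-1}\Tri'\bigr)\mm.
\end{equation}
The right side is zero by Lemma~\ref{re-lem}. The coefficient of $m_y$ on the left is $Z_y+c(Z_z+\beta Z_y)-s_iZ_y$. Setting this to zero and solving for $Z_z$ gives $Z_z=\bd_iZ_y$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmA} and \ref{thmB}}

The recurrence reduces everything to the reverse permutation.

\begin{lemma}\label{w0-lem}
The set $\kBPD(w_0)$ has at most one element. Such an element has no upturns, and its set of blanks is $\{(p,q)\in\LT_n:p+q\le n\}=\hat D(w_0)$.
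\end{lemma}

\begin{proof}
Any $D\in\kBPD(w_0)$ has at least $\linv(w_0)=\lfloor n^2/4\rfloor=\sum_{k=1}^n\lfloor k/2\rfloor$ crossings. By \eqref{count-eq}, it has exactly $\lfloor k/2\rfloor$ crossings on each $\Delta_k$.

List the numbers of pipes in the cells of $\Delta_k$ from northwest to southeast, starting with the empty list for $k=0$. If the list for $\Delta_{2r}$ is $0^r2^r$, then the list for $\Delta_{2r+1}$ is $0^r12^r$, and the lone pipe enters its cell from the south. The list for $\Delta_{2r+2}$ is then $0^r112^r$ if this pipe leaves to the north, and $0^{r+1}2^{r+1}$ if it leaves to the east. Only the second has $r+1$ crossings. By induction, every tile is determined and none is an upturn. The blanks are the first $\lfloor k/2\rfloor$ cells of each $\Delta_k$, which are the cells with $p+q\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Lemmas~\ref{Z-lem} and \ref{w0-lem} give $Z_{w_0}=\delta\,\iG_{w_0}$ with $\delta\in\{0,1\}$. Every $z\ne w_0$ has an ascent. Hence Proposition~\ref{exch-prop} and Definition~\ref{poly-def}(b) give $Z_z=\delta\,\iG_z$ for all $z$, by downward induction on $\linv(z)$. Finally $Z_{\mathrm{id}}\ne0$, because all weights have nonnegative coefficients and the pipe dream whose pipes run straight north has weight $1$. So $\delta=1$.
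\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Set $\beta=0$ in Theorem~\ref{thmB} and use \eqref{sub-eq}.
\end{proof}

\subsection{Proofs of the local identities}

Fix the letters outside the three or four positions involved, and shift the indices of the generators so that they start from $u_1$. All simplifications of scalars below use the following consequences of $b=a\oplus c$:
\begin{equation}\label{id-eq}
\begin{gathered}
B=AC,\qquad b=a+cA=c+aC,\qquad Ab=Ba+cA,\\
(1+cu_j)u_j=Cu_j,\qquad(1+cu_j)(1+au_j)=1+bu_j.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{ybe-lem}]
The first identity splits into blocks according to the number of ones in the three positions. At $000$ both sides are $ab$. At $111$ it reads $(1+cu_2)u_1u_2=u_1u_2(1+cu_1)$, which is the braid relation. On the words $100,010,001$ it reads
\[
\begin{bmatrix}1&0&0\\0&1&0\\0&c&C\end{bmatrix}
\begin{bmatrix}Ab&B&1\\b&B&1\\0&a&a\end{bmatrix}
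=\begin{bmatrix}Ab&B&1\\b&B&1\\cb&Cb&b\end{bmatrix}
=\begin{bmatrix}Ba&A&1\\a&A&1\\0&b&b\end{bmatrix}
\begin{bmatrix}1&0&0\\c&C&0\\0&0&1\end{bmatrix}.
\]
On the words $110,101,011$, with $u=u_1$ and $h=1+cu$, it reads
\[
\begin{bmatrix}1&0&0\\c&C&0\\0&0&h\end{bmatrix}
\begin{bmatrix}Bu&u&0\\A&A&u\\1&1&u\end{bmatrix}
=\begin{bmatrix}Bu&u&0\\Bh&B+cu&Cu\\h&h&Cu\end{bmatrix}
=\begin{bmatrix}Au&u&0\\B&B&u\\1&1&u\end{bmatrix}
\begin{bmatrix}h&0&0\\0&1&0\\0&c&C\end{bmatrix}.
\]
Both hold by \eqref{id-eq}. For the second identity, transpose the first and apply the anti-automorphism of $\mathcal H$ that fixes every $u_j$. This reverses products and fixes each $L_k(a)$, since $L(a)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{re-lem}]
Let $t=a\oplus b=a+Ab=b+Ba$, so that $T=AB$. We list the entries of $\Tri(a,b)\mm$ in a table, omitting the final factor $\mo$. The row gives the letters in positions $k,k+1$ and the column gives those in positions $k+2,k+3$:
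\begin{equation}\label{tab-eq}
\begin{array}{c|cccc}
&00&10&01&11\\\hline
00&tab&t&ta&1+au_1\\
10&tAb&T+bu_1&tA&u_1+Au_2\\
01&tB&Bu_1&T+au_1&u_1u_2\\
11&T(1+bu_1)&Bu_2u_1&Tu_1+Au_2&u_2u_1u_3
\end{array}
\end{equation}
Each entry comes from at most two tilings of three cells. For instance, $L_{k+1}(t)$ takes $0100$ to $0100$ with weight $T$ and to $0010$ with weight $1$, so the entry in row $01$ and column $00$ is $Tb+aB=tB$.

The two sides of the lemma are obtained from this table as follows.
\begin{itemize}
\item For the left side, replace column $01$ by $c\cdot(\text{column }10)+C\cdot(\text{column }01)$. Then multiply the four entries of column $11$ on the left by $1+cu_1$, $1+cu_2$, $1+cu_2$, $1+cu_3$, from top to bottom.
\item For the right side, first interchange $a$ with $b$ and $A$ with $B$. Then add $c\cdot(\text{row }01)$ to row $10$, multiply row $01$ by $C$, and multiply row $11$ on the left by $1+cu_1$.
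\end{itemize}
By \eqref{id-eq} and \eqref{rel-eq}, both procedures give
\[
\begin{array}{c|cccc}
&00&10&01&11\\\hline
00&tab&t&tb&1+bu_1\\
10&tAb&T+bu_1&tB+c(T+bu_1)&u_1+Bu_2+cu_1u_2\\
01&tB&Bu_1&C(T+bu_1)&Cu_1u_2\\
11&T(1+bu_1)&Bu_1u_2&CTu_1+Bu_2+cBu_1u_2&(1+cu_1)u_2u_1u_3
\end{array}
\]
The relations \eqref{rel-eq} are used only at the five words with at least three ones. For example, in row $01$ and column $11$ the left side is $(1+cu_2)u_1u_2\mo=(1+cu_2)u_2u_1\mo=Cu_2u_1\mo=Cu_1u_2\mo$.
\end{proof}

This completes the proofs of Theorems~\ref{thmA} and \ref{thmB}.

\section{Vexillary involutions}\label{vex-sect}

We now adapt the argument to prove Theorem~\ref{thmC}. Replace $K(a)$ by the diagonal matrix with entries $a\oplus a,\ A^2,\ 1,\ u$, and write $\ZO=\sum_z\ZO_zm_z$ for the resulting version of $Z$. The reflection equation fails for these weights, but the error does not reach the coefficients that we need.

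\subsection{Vexillary simplifications}

The one outside result used here is Weigandt's \cite[Lem.~7.2]{Wei}: \emph{a square bumpless pipe dream whose word has a vexillary Demazure product $w$ is reduced, and so has exactly $\ell(w)$ crossings.} We apply it by reflecting the triangle, as is done in \cite[Thm.~6.1]{MMY}.

\begin{lemma}\label{vex-lem}
If $z\in I_n$ is vexillary, then every $D\in\kBPD(z)$ has exactly $\linv(z)$ blanks, and exactly $\cyc(z)$ of them are on the main diagonal.
\end{lemma}

\begin{proof}
Suppose $D$ has $d$ crossings on the main diagonal and $e$ other crossings. Reading the diagonal last gives $\kpi(D)=g\circ v$, where $g$ comes from the off-diagonal crossings and $v$ is a product of $d$ commuting simple transpositions. Then $z=g\circ v\circ g^{-1}$, so $\cyc(z)\ge d$ by \eqref{szs-eq}.

Joining $D$ to its mirror image gives a square bumpless pipe dream with $2e+d$ crossings, whose word has Demazure product $g\circ v\circ g^{-1}=z$. Hence $2e+d=\ell(z)$. The inequality $e+d\ge\linv(z)$ now says that $d\ge\cyc(z)$. So $d=\cyc(z)$ and $e+d=\linv(z)$, and \eqref{count-eq} finishes the proof.
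\end{proof}

Thus, for vexillary $z$, we have $\BPD(z)=\kBPD(z)$ by \eqref{sub-eq}, and $\ZO_z$ is the sum in Theorem~\ref{thmC}.

\begin{lemma}\label{dom-lem}
If $z\in I_n$ is dominant then $\ZO_z=\GO_z$.
\end{lemma}

\begin{proof}
Set every $x_i=1$ in Theorem~\ref{thmA}. The left side is $2^{\linv(z)-\cyc(z)}$, and by Lemma~\ref{vex-lem} so is each term on the right. Hence $\BPD(z)$ has a single element $D$. Unique factorization in Theorem~\ref{thmA} gives $\blank(D)=\hat D(z)$, and Theorem~\ref{thmB} then gives $\upturn(D)=\varnothing$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Two more lemmas are needed. The second is a variant of a connectivity result of Marberg and Wen \cite[\S2.3]{MW}.

\begin{lemma}\label{orec-lem}
If $y=s_i\circ z\circ s_i\ne z$ and no $2$-cycle of $y$ is contained in $[i+1]$, then $\bd_i\ZO_y=\ZO_z$.
\end{lemma}

\begin{lemma}\label{chain-lem}
If $z\in I_n$ is vexillary but not dominant, then there is an $i$ such that $y=s_izs_i=s_i\circ z\circ s_i$ is vexillary, differs from $z$, and has no $2$-cycle contained in $[i+1]$.
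\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We show that $\ZO_z=\GO_z$ for vexillary $z$ by downward induction on $\linv(z)$. The dominant case is Lemma~\ref{dom-lem}. Otherwise take $i$ and $y$ from Lemma~\ref{chain-lem}. Then $\ZO_z=\bd_i\ZO_y=\bd_i\GO_y=\GO_z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{orec-lem}]
We first check that the two sides of Lemma~\ref{re-lem} still agree once all terms containing a generator $u_j$ are discarded. With $\hat a=a\oplus a$ and $\hat b=b\oplus b$, table \eqref{tab-eq} becomes
\[
\begin{array}{c|cccc}
&00&10&01&11\\\hline
00&t\hat a\hat b&t(1+T)&t\hat a&1\\
10&tA^2\hat b&T^2&tA^2&0\\
01&tB(A+B)&0&T&0\\
11&T^2&0&0&0
\end{array}
\]
Carry out the same row and column operations as before. Given $B=AC$, the only comparisons that are not immediate are
\[c(1+T)+C\hat a=\hat b,\qquad A^2\hat b=B^2\hat a+cA(A+B),\qquad cT^2+tT=tB^2+cT.\]
After multiplication by $\beta$, both sides of these equal $B^2-1$, $\ T^2-A^2$, and $T(B^2-1)$, respectively.

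Equation \eqref{train-eq} holds for $\ZO$, since its derivation did not use the entries of $K$. By the previous paragraph, its right side is a linear combination of terms $g_1g_2g_3\mo$, where the $g_j$ are words in the generators and $g_3$ is nonempty. Here $g_1$ comes from $\SW\cdot\Col'\cdot\Row\cdot\NW$, the word $g_2$ comes from $\SE$, and $g_3$ comes from the last factor.

The factors contributing to $g_1$ and $g_3$ involve only the first $n+i+1$ positions, which initially contain $i+1$ ones. So $g_1$ and $g_3$ use only $u_1,\dots,u_i$. Also, each index in $g_2$ exceeds each index in $g_3$ by at least two, so our term equals $g_1g_3g_2\mo$.

Let $u_r$ be the last letter of $g_3$. Then $g_2\mo$ is a multiple of some $m_v$ with $v$ fixing $r$ and $r+1$. Applying $u_r$ creates the $2$-cycle $(r,r+1)$, which is contained in $[i+1]$. By \eqref{szs-eq}, the action of $u_1,\dots,u_i$ preserves the existence of a $2$-cycle in $[i+1]$. Therefore $m_y$ does not occur on the right of \eqref{train-eq}, and we conclude as in Proposition~\ref{exch-prop}.
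\end{proof}

\begin{proof}[Proof of Lemma~\ref{chain-lem}]
Let $p$ be maximal with $z(p)>p$. Every $2$-cycle of $z$ has exactly one element in $[p]$, since a $2$-cycle contained in $[p]$ would form a $2143$ pattern with $(p,z(p))$.

We claim that $z$ has an ascent less than $p$. Suppose instead that $z$ decreases on $[p]$, and take $j_1<j_2<j_3$ with $z(j_1)<z(j_3)<z(j_2)$. Then $j_2>p$, so $z(j_3)<z(j_2)\le j_2<j_3$, and hence $z(j_3)\le p$. Applying $z$ to $z(j_1)<z(j_3)\le p$ gives $j_1>j_3$, a contradiction.

Call an ascent $i<p$ \emph{free} if there are no $j<k<i$ with $z(k)<z(j)<z(i)$. The first ascent is free. Every fixed point less than $p$ is also a free ascent, because $j<k\le p$ and $z(k)<z(j)$ force $z(j)>p$. Let $i$ be the last free ascent. Then $i+1$ is not a fixed point, so $z(i+1)>p$. Thus $y=s_izs_i$ equals $s_i\circ z\circ s_i\ne z$, and it has no $2$-cycle contained in $[p]\supseteq[i+1]$.

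Suppose $y$ has a $2143$ pattern in positions $j_1<j_2<j_3<j_4$. Either its positions or its values include both $i$ and $i+1$, as otherwise $z$ would contain the pattern too. Since $y$ and $2143$ are involutions, we may assume that its positions do. As $y(i)>y(i+1)$, there are two cases.
\begin{itemize}
\item Suppose $(j_3,j_4)=(i,i+1)$. Neither $z(j_1)$ nor $z(j_2)$ lies in $\{i,i+1\}$, so $z(j_2)<z(j_1)<z(i)$. This is impossible because $i$ is free.
\item Suppose $(j_1,j_2)=(i,i+1)$. Then $p<z(i+1)<z(j_4)<z(j_3)$. We must have $j_3\le p$, since otherwise $p<z(j_4)<z(j_3)\le j_3<j_4$ gives a $2$-cycle disjoint from $[p]$. So some $j$ with $i<j<j_3\le p$ satisfies $z(j)<z(j_4)<z(j+1)$. The ascent $j$ is not free, and two positions witnessing this form a $2143$ pattern in $z$ together with $j_3$ and $j_4$.
\end{itemize}
Both cases are contradictory, so $y$ is vexillary.
\end{proof}

\end{document}
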